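# Honest Confidence Sets under Unknown Noise via Residual Subsampling, with Application to Matrix Completion and Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reporting the accuracy of a low-rank estimate is difficult when neither the rank nor the noise level is known. We determine the smallest Frobenius diameter that a confidence set can have in this situation. Suppose that each entry of a bounded $m\times m$ matrix is observed with probability $p$, in bounded noise of unknown variance. If coverage is required for all ranks up to $K$, the optimal squared diameter at rank $K_0$ has order
$$\frac mp\Big\{K_0+\frac{\sqrt{K_0K}}{\log^2(3K_0)}\Big\},$$
on a range of parameters that includes $mp\ge 2K\log m$. Adaptive confidence sets therefore exist exactly when $K\lesssim K_0\log^4(3K_0)$. This closes the gap left by Carpentier, Klopp, Löffler and Nickl (2018), whose lower bound excludes adaptation only when $K\gg K_0^2$. We also find the optimal diameter under unequal variances and for sparse networks. In each model, one polynomial-time confidence ball attains it for all $K_0$ simultaneously. The construction uses subsampled residuals for unequal variances and networks, as in the rank test of Han, Yang and Fan, and it needs no condition on eigenvalue gaps, signal strength or eigenvector incoherence.

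## 1 Introduction

Rating tables and networks are often modeled as a low-rank mean matrix observed with independent noise. Each entry is seen at most once, and many are not seen at all. The mean matrix can nevertheless be estimated at the minimax rate without knowing its rank or the noise variance [16]. A user also needs to know how accurate the estimate is. This calls for a confidence set that is *honest*, meaning valid over a large model, and that shrinks when the true rank is small.

Such sets have been studied at length in nonparametric statistics, where the radius is usually obtained by estimating the loss of an estimator [3, 20]. For matrix completion, entrywise intervals are available when the matrix is incoherent and all its nonzero singular values are well above the noise [10]. Those assumptions remove the main obstacle to honesty, which is the possible presence of many components too weak to be seen individually.

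This paper treats the problem without such assumptions. Write
$$\rho(K_0,K)=K_0+\frac{\sqrt{K_0K}}{\log^2(3K_0)}.\tag{1}$$
We consider confidence sets that are honest over rank at most $K$. Their optimal squared diameter over rank at most $K_0$ has the following order.

| Model | Optimal squared diameter |
|---|---|
| $m\times m$ completion, unknown common variance | $m\rho(K_0,K)/p$ |
| $m\times m$ completion, unknown unequal variances | $m\rho(K_0,K)/p+mK$ |
| Network on $n$ nodes, edge probabilities at most $\theta$ | $n\theta\rho(K_0,K)+n\theta^2K$ |

The precise ranges are given in Corollary 1.

A related method is the rank test of Han, Yang and Fan [12]. They remove the spiked components and aggregate a random subsample of the residual entries. This detects leftover structure without a model for the variances. For unequal variances and networks, we use subsampled residuals to bound the *amount* of leftover structure. A linear aggregate can miss it through cancellation, so we multiply entries from disjoint subsamples. Products of logarithmic length produce the logarithm in (1).

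Sums of products along cycles have been used to estimate spectra [15, 17] and to test network models [14]. Random splitting of entries is used in [2] to estimate a fixed number of spikes under unequal variances. Complex random weights that cancel unwanted terms appear in [19], and imaginary noise as a debiasing device appears in [21]. We draw on these ideas, on the Fourier kernels of [13], and on the moment matching method of [4, 18].

Two papers are closest to ours. Carpentier, Klopp, Löffler and Nickl [7] showed that fully adaptive confidence sets for matrix completion exist if the variance is known or if entries can be sampled repeatedly; see also [6]. With unknown variance and no repetitions, they proved a lower bound of order $\sqrt K\,m/p$ for $K\le m^{1/3}$. To our knowledge, the only upper bound available in that case has been the nonadaptive one, $Km/p$. We show that their lower bound has the right order for bounded $K_0$, but not in general. At $K_0=\sqrt K$, for example, the earlier bounds are $K^{1/2}$ and $K$ in units of $m/p$, while the answer is $K^{3/4}/\log^2K$.

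Carpentier and Verzelen [8] found a similar geometric mean, with a different logarithm, for testing the sparsity of a Gaussian vector with unknown variance. Their arguments use Gaussian deconvolution and the independence of coordinates. Here the noise laws are unknown and may differ between entries, entries are missing, and the relevant coordinates are singular values in unknown bases. Both bounds therefore require new arguments.

Section 2 gives the models and the motivation. Section 3 presents the confidence balls and their optimality. All proofs are in the Appendix.

### 1.1 Notations

Fix $\alpha\in(0,1/4)$. The letters $c,C$ denote positive constants that depend at most on $\alpha$ and may change between occurrences. The symbols $\lesssim$ and $\asymp$ hide such constants. We write $\|A\|$, $\|A\|_F$ and $\|A\|_\infty$ for the spectral, Frobenius and entrywise maximum norms, and $A\circ A'$ for the entrywise product. The letter $e$ denotes a pair $\{i,j\}$ with $i\ne j$, and $\mathrm i$ is the imaginary unit. A complex matrix is symmetric if it equals its transpose. A random sign is uniform on $\{-1,1\}$. Finally,
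$$\operatorname{dil}(M)=\begin{pmatrix}0&M\\M^T&0\end{pmatrix}.$$

## 2 Model setting and motivation

### 2.1 Model setting

We observe a symmetric $n\times n$ matrix $X$ with zero diagonal. It satisfies $\mathbb EX_{ij}=H_{ij}$ for $i\neq j$, where $H$ is an unknown symmetric matrix of low rank. Three cases are of particular interest.

**Model A (completion with a common variance).** We observe $B_{ij}$ and
$$Y_{ij}=B_{ij}(M_{ij}+\varepsilon_{ij}),\qquad 1\le i,j\le m.$$
All the variables $B_{ij}$ and $\varepsilon_{ij}$ are independent. The $B_{ij}$ are Bernoulli with known mean $p\ge(\log m)/m$, where $m\ge2$. We assume $|M_{ij}|\le1$, $|\varepsilon_{ij}|\le1$, $\mathbb E\varepsilon_{ij}=0$ and $\mathbb E\varepsilon_{ij}^2=\sigma^2$, with $\sigma^2$ unknown. This is the Bernoulli model of [7]. Other fixed bounds on the entries and the noise change only the constants.

**Model B (completion with unequal variances).** This is Model A without the requirement that the variances agree.

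In both models we set $n=2m$, $\theta=p$, $X=\operatorname{dil}(Y)/2$ and $H=p\operatorname{dil}(M)/2$. A confidence ball for $H$ with squared radius $r^2$ gives one for $M$ with squared radius $2r^2/p^2$.

**Model C (network).** The $X_{ij}$, $i<j$, are independent Bernoulli variables. All entries of $H$ lie in $[0,\theta]$ for a known $\theta\in[(\log n)/n,1]$.

The parameter is $M$ in Models A and B, and $H$ in Model C.

**Definition 1.** For $1\le K_0\le K$, let $\mathcal D(K_0,K)$ be the infimum of all $d$ for which some possibly randomized confidence set $\mathcal C$ has the following properties.

1. Under every law in the model whose parameter has rank at most $K$, the set $\mathcal C$ contains the parameter with probability at least $1-\alpha$.
2. Under every law whose parameter has rank at most $K_0$, the squared Frobenius diameter of $\mathcal C$ is at most $d$ with probability at least $1-\alpha$.

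We write $\mathcal D_A,\mathcal D_B,\mathcal D_C$ to indicate the model.

### 2.2 Motivation

The noise has spectral norm at most of order $\kappa=\sqrt{n\theta}$. For a real symmetric matrix $A$ with eigenvalues $\lambda_l$, define the soft ranks
$$R_k(A)=\sum_l\min(\lambda_l^{2k},1),\qquad k=1,2.$$
Eigenvalue thresholding estimates $H$ with squared error $O(\kappa^2F)$, where
$$F=R_1(H/\kappa).$$
It is thus enough to find an upper confidence bound for $F$. Small eigenvalues enter $F$ through their sum of squares, which is confounded with the unknown variance. Their fourth powers, however, can be estimated.

The Cauchy–Schwarz inequality gives
$$R_1(A)\le\sqrt{\operatorname{rank}(A)R_2(A)}.\tag{2}$$
Let $L\ge1$. At most $R_2(LA)$ eigenvalues of $A$ exceed $1/L$ in magnitude, and the others contribute at most $L^{-2}R_1(LA)$ to $R_1(A)$. Therefore
$$F\le R_2(LH/\kappa)+L^{-2}\sqrt{\operatorname{rank}(H)\,R_2(LH/\kappa)}.\tag{3}$$
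If $H$ has rank $K_0$, then $R_2(LH/\kappa)\le K_0$ for every $L$. We will estimate this quantity, up to constant factors, with stochastic error $\exp(CL)$. Taking $L$ proportional to $\log K_0$ then leads to (1).

Subsampling provides the estimator. Deal the residual entries at random into $q$ disjoint subsamples. In a product of $q$ entries, take the $l$th factor from the $l$th subsample and give it weight $q$. No entry can occur twice, so no noise variance enters the mean. The expected total weight is one if the entries are distinct and zero otherwise.

A single family of weights has this effect for all $q$ at once. Let $\zeta=2\exp(\mathrm i\vartheta)$, where $\vartheta$ has density $(1+\cos\vartheta)/(2\pi)$ on $[0,2\pi]$. Then
$$\mathbb E\zeta=1,\qquad \mathbb E\zeta^r=0\quad(r\ge2).\tag{4}$$
Independent copies of $\zeta$ will play a role analogous to that of the Bernoulli subsampling weights in [12].

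## 3 Confidence sets via residual subsampling

### 3.1 A universal confidence ball

We use the following conditions.

**Condition 1.** The entries $X_{ij}$, $i<j$, are independent, with $|X_{ij}|\le1$ and $\mathbb EX_{ij}=H_{ij}$.

**Condition 2.** For a known $\theta\le1$, we have $\|H\|_\infty\le\theta$ and $\mathbb EX_{ij}^2\le\theta$. Moreover, $n\ge3$ and $n\theta\ge\log n$.

**Condition 3.** We have $\operatorname{rank}(H)\le K$ for a known $K\in\{1,\dots,n\}$.

The procedure involves constants $\tau,C_1,C_2\ge1$ and $c_1\in(0,1]$. Let $S$ be symmetric, with zero diagonal and independent Bernoulli$(1/2)$ entries above it, independent of the data. Let $X^0$ have entries $2(1-S_{ij})X_{ij}$ and eigenpairs $(\hat d_l,\hat v_l)$. Extract its spiked part,
$$\widehat H^0=\sum_{l:\,|\hat d_l|>2\tau\kappa}\hat d_l\hat v_l\hat v_l^T,\qquad\widehat K=\operatorname{rank}(\widehat H^0).$$
Obtain $\widehat H$ by clipping the entries of $\widehat H^0$ to $[-\theta,\theta]$. The residual matrix is $\widehat W=X-\widehat H$.

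Define the entire functions
$$\phi_k(y)=\int_0^1(1-\cos sy)^k\,ds,\qquad k=1,2.$$
Let $\boldsymbol\zeta$ be symmetric, with zero diagonal and independent copies of $\zeta$ above it. Our statistic is
$$T_L=\mathbb E_\zeta\operatorname{tr}\phi_2\Big(\frac L\kappa\big(\widehat H+2\,\boldsymbol\zeta\circ S\circ\widehat W\big)\Big),\tag{5}$$
where the expectation is over the weights only. It is real by (4). Put
$$U_L=|T_L|+\widehat K+\exp(C_1L),\qquad \hat r^2=C_2\kappa^2\Big[\theta K+\min_L\big\{U_L+L^{-2}\sqrt{KU_L}\big\}\Big].$$
The minimum is over integers $1\le L\le\log n$ with $\theta L^4\le c_1$. It is taken to be zero if there are none.

**Theorem 3.1.** *Assume Conditions 1–3. The constants can be chosen, depending only on $\alpha$, so that with probability at least $1-\alpha$,*
$$\|\widehat H-H\|_F^2\le\hat r^2\le Cn\theta\{\rho(K_0,K)+\theta K\}$$
*for every $K_0$ with $\max\{\operatorname{rank}(H),1\}\le K_0\le K$.*

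The ball with center $\widehat H$ and radius $\hat r$ is therefore honest, and it does not use $K_0$. The theorem covers Models A, B and C.

### 3.2 A special case: noise with a common variance

In Model A the term $\theta K$ can be removed. The squared entries of $H$ can then be estimated up to one unknown constant, and we do not need the residuals to center them.

Let $B_e$ denote the entries of $\operatorname{dil}(B)$. For a candidate variance $v$, set
$$x_e=X_e/\kappa,\qquad u_e(v)=(X_e^2-vB_e/4)/n.$$
Form a symmetric matrix $N(v)$ with zero diagonal, drawing its entries independently given the data. With probability $1/2$, put $N_e(v)=2x_e\zeta_e$. Otherwise let $N_e(v)$ be a uniformly chosen square root of $2u_e(v)\zeta_e$. By (4), the conditional moments of $N_e(v)$ of orders $1,2,3,4,\dots$ are
$$x_e,\quad u_e(v),\quad0,\quad0,\ \dots\tag{6}$$
Define
$$T_{k,L}(v)=\mathbb E\big[\operatorname{tr}\phi_k(LN(v))\mid\text{data}\big],\qquad U_L(v)=|T_{2,L}(v)|+\exp(2C_1L).$$

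A candidate variance that is too small leaves behind a component of full rank, which conflicts with (2). We therefore let $\hat v_L$ be the smallest $v\in\{0,1/n,\dots,1\}$ such that
$$T_{1,L}(v)\le C_3\sqrt{KU_L(v)},\tag{7}$$
where $C_3$ is a further constant. If there is no such $v$, put $\hat v_L=0$. Set
$$\tilde r^2=C_2\kappa^2\min_{1\le L\le\log n}\Big\{U_L(\hat v_L)+L^{-2}\sqrt{KU_L(\hat v_L)}\Big\},$$
with $L$ again an integer.

**Theorem 3.2.** *There are $c_0>0$ and a choice of the other constants, depending only on $\alpha$, such that the following holds. In Model A with $\operatorname{rank}(M)\le K\le c_0m$, with probability at least $1-\alpha$,*
$$\|\widehat H-H\|_F^2\le\tilde r^2\le Cmp\,\rho(K_0,K)$$
*for every $K_0$ with $\max\{\operatorname{rank}(M),1\}\le K_0\le K$.*

### 3.3 Optimality

The next theorem applies to all confidence sets, whatever their shape or computational cost.

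**Theorem 3.3.** *Let $m$ and $n$ exceed an absolute constant, and write $\rho=\rho(K_0,K)$. For $1\le K_0\le K\le m$,*
$$\mathcal D_A\ge c\min\Big\{\frac{m\rho}p,\frac{m^2}{\log m}\Big\},\qquad \mathcal D_B\ge c\min\Big\{\frac{m\rho}p,\frac{m^2}{\log m}\Big\}+cmK.$$
*For $3\le K_0\le K\le n$,*
$$\mathcal D_C\ge c\min\Big\{n\theta\rho,\frac{n^2\theta^2}{\log n}\Big\}+cn\theta^2K.$$

Combining the three theorems gives our main conclusion.

**Corollary 1.** *In the setting of Theorem 3.3, assume $mp\ge\rho\log m$ in Models A and B, and $n\theta\ge\rho\log n$ in Model C. In Model A, assume also $K\le c_0m$. Then*
$$\mathcal D_A\asymp\frac{m\rho}p,\qquad\mathcal D_B\asymp\frac{m\rho}p+mK,\qquad\mathcal D_C\asymp n\theta\rho+n\theta^2K.$$
*In Model A, an honest set can attain the estimation rate $K_0m/p$ if and only if*
$$K\lesssim K_0\log^4(3K_0).$$
*In Model B the criterion is this inequality together with $K\lesssim K_0/p$. In Model C, for the rate $K_0n\theta$, it is this inequality together with $K\lesssim K_0/\theta$.*

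### 3.4 Remarks on the conditions

Since $\rho\le2K$, the sampling condition in Corollary 1 holds when $mp\ge2K\log m$, the usual sample size for completing a matrix of rank $K$. For large $m$ this also implies $K\le c_0m$. When $mp<\rho\log m$, Theorem 3.3 shows that no honest set improves on the trivial squared diameter $4m^2$ by more than a factor of order $\log m$. We do not determine that factor.

Some restriction on $K$ is necessary in Theorem 3.2, because $\mathcal D_A(K_0,m)\ge m^2/100$ even when $p=1$; see the end of Section A.5. We do not determine $\mathcal D_A$ for $c_0m<K<m$, and we treat only square matrices.

### 3.5 Computation

The expectations over the auxiliary randomness may be replaced by real parts of averages over $n^3$ independent draws. Indeed, (8) and (10) below show that each trace has second moment at most $n^2\exp(CL)$. The averaging therefore adds mean squared error at most $\exp(CL)/n$ at each of at most $n+1$ grid points, and this is absorbed by increasing $C_1$. Both balls thus require only polynomially many evaluations of matrix functions. The constants have not been optimized for numerical use.

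## Appendix A Proof of the main results

### A.1 Outline of the proof

Section A.2 shows that, up to an error $\exp(CL)$, our statistics depend only on the first two moments of the weighted entries. This holds however large the spikes are. Section A.3 controls the dependence between the fit and the subsample and proves Theorem 3.1. Section A.4 proves Theorem 3.2. Section A.5 proves the lower bounds by replacing one rank-one component at a time.

We use four published results.

- **Spectral norm** [1, Corollary 3.12 and Remark 3.13]. Let $Z$ be a real symmetric $n\times n$ matrix with independent centered entries bounded by $b$, and with row sums of variances at most $s^2$. Then $\mathbb P(\|Z\|\ge Cs+t)\le n\exp(-ct^2/b^2)$.
- **Convex concentration** [22]. A convex $\ell$-Lipschitz function of independent signs exceeds a median by more than $t$ with probability at most $4\exp(-ct^2/\ell^2)$.
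- **Covering** [5, Lemma 3.1]. For $\epsilon\le b$, the $n\times n$ matrices of rank at most $r$ and Frobenius norm at most $b$ have an $\epsilon$-net of size at most $(Cb/\epsilon)^{Cnr}$.
- **Smallest singular value** [23, Theorem 5.39]. An $m\times J$ matrix of independent signs has smallest singular value at least $\sqrt m-C\sqrt J-t$ with probability at least $1-2\exp(-ct^2)$.

Call a random complex symmetric matrix $N$ with zero diagonal *admissible* if its entries $N_e$ are independent and
$$\mathbb EN_e\in\mathbb R,\qquad |N_e|\le8/\sqrt{\log n},\qquad\mathbb E|N_e|^2\le64/n.$$
If $Z$ is admissible, real and centered, the first result gives $\mathbb P(\|Z\|\ge C+t)\le\exp(-ct^2\log n)$. Integrating, for each fixed $\beta>0$ we obtain
$$\mathbb E\exp(\beta L\|Z\|)\le\exp(C_\beta L),\qquad1\le L\le\log n.\tag{8}$$
This applies to $Z=\operatorname{Im}N$ whenever $N$ is admissible.

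For real symmetric $A$ and $A'$, we have
$$\operatorname{tr}\phi_k(A)\asymp R_k(A),\qquad R_k(A+A')\le16\{R_k(A)+R_k(A')\}.\tag{9}$$
The first relation holds because $\phi_k$ is even, is positive away from zero, has order $y^{2k}$ near zero, and has a positive limit at infinity. The second follows from Weyl's inequality $s_{2l}(A+A')\le s_{2l-1}(A+A')\le s_l(A)+s_l(A')$ for singular values.

### A.2 A comparison and variance lemma

Fix a real symmetric matrix $A$, an order $k\in\{1,2\}$ and $1\le L\le\log n$. Put
$$f(N)=\operatorname{tr}\phi_k(L(A+N)).$$
The constants below do not depend on $A$.

**Lemma 1.** *(a) Let $N$ and $N'$ be admissible. Suppose that, for all $e$, we have $\mathbb EN_e^r=\mathbb E(N'_e)^r$ for $r=1,2$, and that both moments have modulus at most $(8/\sqrt n)^r$ for $r\ge3$. Then*
$$|\mathbb Ef(N)-\mathbb Ef(N')|\le\exp(CL).$$

*(b) Let $N$ be admissible, and let the pairs $(N_e,\omega_e)$ be independent. Suppose that the conditional moments of $N_e$ given $\omega_e$ are $x_e,u_e,0,0,\dots$, with $|u_e|\le2/n$. Then $T=\mathbb E[f(N)\mid\omega]$ satisfies*
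$$\mathbb E|T-\mathbb ET|^2\le\exp(CL).$$

*Proof.* For $e=\{i,j\}$, let $E_e$ have ones in positions $(i,j)$ and $(j,i)$ and zeros elsewhere. Put $N^e=N-N_eE_e$ and expand
$$f(N^e+zE_e)=\sum_{r\ge0}\gamma_r(e)z^r.$$
The coefficients do not depend on $N_e$. Since $f$ is entire and all entries are bounded, expectations may be taken term by term.

We first bound the coefficients. Expanding the cosines shows that $f(N)$ is the integral of $\operatorname{tr}\exp(\mathrm it(A+N))$ against a signed measure on $[-2L,2L]$ of total variation at most $4$. For complex symmetric $Z$, the Hermitian part of $\mathrm itZ$ is $-t\operatorname{Im}Z$. Hence
$$\|\exp(\mathrm itZ)\|\le\exp(|t|\,\|\operatorname{Im}Z\|).\tag{10}$$

Let $b=\|\operatorname{Im}N\|$, so that $\|\operatorname{Im}N^e\|\le2b$. Write $\Phi_s^e=\exp(\mathrm its(A+N^e))$. By the Dyson expansion, for $r\ge1$ the coefficient of $z^r$ in $\operatorname{tr}\exp(\mathrm it(A+N^e+zE_e))$ is
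$$(\mathrm it)^r\int_{0\le s_1\le\dots\le s_r\le1}\operatorname{tr}\big(E_e\Phi^e_{s_2-s_1}\cdots E_e\Phi^e_{s_r-s_{r-1}}E_e\Phi^e_{1-s_r+s_1}\big)\,ds.\tag{11}$$
The matrix $E_e$ has spectral norm $1$ and nuclear norm $2$, and the subscripts in (11) sum to one. Thus
$$|\gamma_r(e)|\le8(2L)^r\exp(4Lb)/r!.\tag{12}$$

For odd $r$ we can say more. The trace in (11) is a sum of $2^r$ products of $r$ matrix entries with indices in $\{i,j\}$. In each product the index $i$ occurs exactly $r$ times. At least one factor is therefore off the diagonal, and by symmetry it equals $(\Phi_s^e)_{ij}$ for one of the subscripts $s$.

Duhamel's formula and (10) give
$$\|\Phi_s^e-\exp(\mathrm its(A+N))\|\le2L|N_e|\exp(4Lb).$$
The matrix $\exp(\mathrm its(A+N))$ does not depend on $e$, and its squared Frobenius norm is at most $n\exp(4Lb)$. Consequently, uniformly in $s$ and $t$,
$$\sum_{e=\{i,j\}}|(\Phi_s^e)_{ij}|^2\le\exp(CL(1+b))\,(n+\|N\|_F^2).$$
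By (11) and Minkowski's integral inequality, a bound of the same form holds for $\sum_e|\gamma_r(e)|^2$ when $r=1,3$. Admissibility gives $\mathbb E\|N\|_F^4\le Cn^2$. The Cauchy–Schwarz inequality and (8) now yield
$$\sum_e\mathbb E|\gamma_r(e)|^2\le n\exp(CL),\qquad r=1,3.\tag{13}$$

To prove (a), let $N^{(s)}$ draw each entry independently from the law of $N'_e$ with probability $s$, and from that of $N_e$ otherwise. This matrix is admissible. With $\gamma_r(e)$ denoting its coefficients,
$$\frac d{ds}\mathbb Ef(N^{(s)})=\sum_e\sum_{r\ge3}\{\mathbb E(N_e')^r-\mathbb EN_e^r\}\,\mathbb E\gamma_r(e).$$
By (13), the terms with $r=3$ total at most $Cn^{-3/2}\cdot n\cdot\{n\exp(CL)\}^{1/2}$ in modulus. For $r\ge4$ we have $n^2n^{-r/2}\le1$. By (8) and (12), these terms total at most $\exp(CL)\sum_r(16L)^r/r!$. Integration over $s\in[0,1]$ proves (a).

To prove (b), put $\bar\gamma_r(e)=\mathbb E[\gamma_r(e)\mid\omega]$, which does not depend on $\omega_e$. For every $e$,
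$$T=\bar\gamma_0(e)+x_e\bar\gamma_1(e)+u_e\bar\gamma_2(e).$$
Jensen's inequality gives $\mathbb E|x_e|^2\le64/n$. By the Efron–Stein inequality,
$$\mathbb E|T-\mathbb ET|^2\le\sum_e\mathbb E|T-\bar\gamma_0(e)|^2\le\frac Cn\sum_e\mathbb E|\gamma_1(e)|^2+\frac C{n^2}\sum_e\mathbb E|\gamma_2(e)|^2.$$
The result follows from (8), (12) and (13). ∎

### A.3 Proof of Theorem 3.1

Put $\Delta=H-\widehat H$ and $\eta_{ij}=2S_{ij}-1$. Throughout, $L$ is an integer with $1\le L\le\log n$ and $\theta L^4\le1$.

**Step 1: the fit.** This step is the standard thresholding argument; compare [9]. The off-diagonal part of $(X^0-H)/\kappa$ is admissible, real and centered. Its diagonal part has norm at most one. Choose $\tau$ so that $\|X^0-H\|\le\tau\kappa$ with probability at least $1-\alpha/4$, and work on this event.

Let $H_1$ be the spectral part of $H$ with eigenvalues larger than $\tau\kappa$ in magnitude, and let $r_1$ be its rank. Weyl's inequality gives $\widehat K\le r_1$. Also $\|\widehat H^0-H_1\|\le4\tau\kappa$, so $\|\widehat H^0-H_1\|_F^2\le32\tau^2\kappa^2r_1$. Clipping cannot increase the error of any entry. Hence
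$$\|\Delta\|_F^2\le\|\widehat H^0-H\|_F^2\le64\tau^2\kappa^2r_1+2\|H-H_1\|_F^2\le64\tau^2\kappa^2F.\tag{14}$$

**Step 2: dependence between the fit and the subsample.** We show that, outside a further event of probability $\alpha/4$,
$$R_2(L\,\eta\circ\Delta/\kappa)\le C(\theta L^4F+\widehat K+1)\quad\text{for all }L.\tag{15}$$

For a fixed symmetric $A$, let $\Delta_A$ be $H$ minus the clipped version of $A$. Let $\psi(A)$ be the Frobenius distance from $\eta\circ\Delta_A/\kappa$ to the set of symmetric matrices of spectral norm at most $s=C'\sqrt\theta$.

The entries of $\Delta_A/\kappa$ are bounded by $2\sqrt{\theta/n}$. For a large absolute constant $C'$, the spectral norm bound shows that $\psi(A)$ has median zero. As a function of the signs $\eta_e$, it is convex and $\sqrt{8\theta/n}$-Lipschitz. Thus
$$\mathbb P(\psi(A)>t)\le4\exp(-cnt^2/\theta).$$

For $r\ge1$, consider the deterministic set of symmetric matrices of rank at most $r$ within Frobenius distance $8\tau\kappa\sqrt F$ of $H$. Differences of its members have rank at most $2r$. The set therefore has a net of radius $8\tau\kappa\sqrt{\theta F}$ and size at most $\exp\{Cnr\log(3/\theta)\}$. A union bound over these nets and over $r$ shows that, with probability at least $1-\alpha/4$, every point $A$ of the $r$th net satisfies $\psi(A)^2\le C\theta r\log(3/\theta)$.

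The map $A\mapsto\psi(A)$ is $\kappa^{-1}$-Lipschitz. Using (14) and $r=\widehat K+1$, we get
$$\psi(\widehat H^0)^2\le C\theta F+C\theta(\widehat K+1)\log(3/\theta).$$
For every real $y$, considering the cases $|y|\le2s$ and $|y|>2s$ gives
$$\min(L^4y^4,1)\le4s^2L^4y^2+4L^2(|y|-s)_+^2.$$
Sum this over the eigenvalues of $\eta\circ\Delta/\kappa$. The left side of (15) is then at most $C\theta L^4F+4L^2\psi(\widehat H^0)^2$. Since $L^2\theta\log(3/\theta)\le\sqrt\theta\log(3/\theta)\le2$, this proves (15).

**Step 3: the statistic.** Condition on $S$ and $X^0$. The entries $X_e$ with $S_e=1$ remain independent and keep their laws. Set
$$D=2S\circ\Delta/\kappa,\qquad G=\widehat H/\kappa+D=(H+\eta\circ\Delta)/\kappa.$$
The matrix $N=2\boldsymbol\zeta\circ S\circ\widehat W/\kappa$ is admissible, and its entries have moments $D_e,0,0,\dots$.

Obtain a symmetric matrix $V$ by multiplying the entries $D_e$ by new independent signs. The entries of $N'=D+\mathrm iV$ have first two moments $D_e$ and $0$, and their moduli are at most $6/\sqrt n$. Apply Lemma 1 with $A=\widehat H/\kappa$, taking $\omega_e=X_e$ and $u_e=0$ in part (b). By Chebyshev's inequality and a union bound over $L$, we can choose $C_1$ so that, with conditional probability at least $1-\alpha/4$,
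$$\big|T_L-\mathbb E_V\operatorname{tr}\phi_2(L(G+\mathrm iV))\big|\le\exp(C_1L)\quad\text{for all }L.\tag{16}$$

We next remove $V$. Write $\operatorname{tr}\phi_2(L(G+zV))=\sum_r\beta_rz^r$. The odd coefficients have mean zero, since $V$ and $-V$ have the same law. If $(\lambda_l,w_l)$ are the eigenpairs of $G$, second-order perturbation gives
$$\beta_2=\frac{L^2}2\sum_{l,l'}\frac{\phi_2'(L\lambda_l)-\phi_2'(L\lambda_{l'})}{L\lambda_l-L\lambda_{l'}}\,(w_l^TVw_{l'})^2,$$
where the quotient is $\phi_2''(L\lambda_l)$ at equal eigenvalues. Direct differentiation shows that $|\phi_2''(y)|\le C\min(y^2,1)$. By the mean value theorem,
$$|\beta_2|\le CL^2\|V\|^2R_1(LG)\le CL^4\|V\|^2R_1(G).$$

For $r\ge4$, use the expansion (11) with $G$ in place of $A+N^e$ and $V$ in place of $E_e$. The exponential factors are now unitary, so $|\beta_r|\le4(2L)^r\|V\|_F^2\|V\|^{r-2}/r!$. Hence
$$\sum_{r\ge4}|\beta_r|\le CL^4\|D\|_F^2\|V\|^2\exp(2L\|V\|).$$
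The matrix $V/\sqrt\theta$ is admissible, real and centered, and $L\sqrt\theta\le1$. By (8), $\mathbb E_V[\|V\|^2\exp(2L\|V\|)]\le C\theta$. By (9) and (14), both $\|D\|_F^2$ and $R_1(G)$ are at most $CF$. Thus (16) gives
$$|T_L-\operatorname{tr}\phi_2(LG)|\le\exp(C_1L)+C\theta L^4F.\tag{17}$$

**Step 4: coverage and size.** Let $a_L=R_2(LH/\kappa)$. By (9), (15) and (17), with probability at least $1-\alpha$ we have, for all $L$,
$$a_L\le C(U_L+\theta L^4F),\qquad U_L\le C\{a_L+\theta L^4F+\widehat K+\exp(C_1L)\}.\tag{18}$$
Inserting the first inequality into (3) yields
$$F\le CU_L+CL^{-2}\sqrt{KU_L}+C\theta L^4F+C\sqrt{\theta KF}.$$
Choose $c_1$ so that the third term is at most $F/4$ when $\theta L^4\le c_1$. The fourth term is at most $F/4+C\theta K$. Therefore
$$F\le C\big(U_L+L^{-2}\sqrt{KU_L}+\theta K\big)$$
for every permitted $L$. If no $L$ is permitted, then $\theta>c_1$ and $F\le K\le\theta K/c_1$. In either case, (14) proves coverage for large $C_2$.

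The bound on $\hat r$ is immediate if no $L$ is permitted. Otherwise take
$$L=\min\big\{\max(1,\lfloor C_1^{-1}\log K_0\rfloor),\ \lfloor(c_1/\theta)^{1/4}\rfloor\big\}.$$
Each of $a_L$, $F$ and $\widehat K$ is at most $K_0$, so (18) gives $U_L\le CK_0$. Moreover, $L^{-2}\le C\{\log^{-2}(3K_0)+\sqrt\theta\}$ and $\sqrt{\theta KK_0}\le K_0+\theta K$. The stated bound follows. ∎

### A.4 Proof of Theorem 3.2

We first control the fluctuations uniformly in $v$. The matrix $N(v)$ is defined and admissible for complex $v$ with $|v|\le2$, and $|u_e(v)|\le2/n$. By (6), $T_{k,L}(v)$ is a polynomial in $v$. Cauchy's integral formula on $|v|=2$ and Lemma 1(b), with $A=0$, give
$$\mathbb E\sup_{v\in[0,1]}|T_{k,L}(v)-\mathbb ET_{k,L}(v)|^2\le4\exp(CL).\tag{19}$$

Next let $0\le v\le\sigma^2$ and $t=p(\sigma^2-v)/4$. For pairs $e$ in the off-diagonal block,
$$\mathbb Ex_e=H_e/\kappa,\qquad\mathbb Eu_e(v)=(H_e/\kappa)^2+t/n.$$
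Let $\Gamma$ be $n^{-1/2}$ times the dilation of an $m\times m$ matrix of independent signs. Lemma 1(a) gives
$$\big|\mathbb ET_{k,L}(v)-\mathbb E\operatorname{tr}\phi_k\big(L(H/\kappa+\sqrt t\,\Gamma)\big)\big|\le\exp(CL).\tag{20}$$

Put $a_k=R_k(LH/\kappa)$ and $w=\min(L^2t,1)$. The second expectation in (20) has order $a_k+\mathbb ER_k(L\sqrt t\,\Gamma)$. The upper bound follows from (9). For the lower bound, apply (9) to the sum and the difference of the two identically distributed matrices $L(H/\kappa\pm\sqrt t\,\Gamma)$.

By (8), $\mathbb ER_k(L\sqrt t\,\Gamma)\le Cnw^k$. Since $\|\Gamma\|_F^2=m$, we also have
$$\mathbb ER_1(L\sqrt t\,\Gamma)\ge m\,\mathbb E\min(L^2t,\|\Gamma\|^{-2})\ge cnw.$$
Write $\epsilon_L=\exp(C_1L)$. For large $C_1$, it follows from (19) and (20) that, with probability at least $1-\alpha/2$,
$$ca_k-\epsilon_L\le T_{k,L}(v)\le C(a_k+nw^k)+\epsilon_L,\qquad T_{1,L}(v)\ge cnw-\epsilon_L,\tag{21}$$
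simultaneously for all $k$, $L$ and $v\in[0,\sigma^2]$. We work on this event and on the event in (14). In particular,
$$a_2\le CU_L(v)\quad\text{for every }v\in[0,\sigma^2].\tag{22}$$

*Coverage.* Let $v_*$ be the largest grid point not exceeding $\sigma^2$. At this point $nw\le L^2\le\epsilon_L$. Since $\operatorname{rank}(H)\le2K$, relations (2), (21) and (22) give
$$T_{1,L}(v_*)\le C\sqrt{Ka_2}+C\epsilon_L\le C\sqrt{KU_L(v_*)}.$$
Thus $v_*$ satisfies (7) for large $C_3$, and so $\hat v_L\le\sigma^2$. Coverage follows from (22), (3) and (14).

*Size.* Take $L=\max(1,\lfloor(2C_1)^{-1}\log K_0\rfloor)$, so that $\epsilon_L^2\le CK_0$. Let $w$ correspond to $v=\hat v_L$. Since $a_2\le2K_0$, (21) gives $U_L(\hat v_L)\le C(K_0+nw^2)$. Combining this with (7) and the last inequality of (21), we obtain
$$nw\le C\sqrt{KK_0}+C\sqrt{K/n}\;nw.$$
For small $c_0$, the last term is at most $nw/2$. It follows that $nw^2\le CKK_0/n\le CK_0$, and hence $U_L(\hat v_L)\le CK_0$. Since $L\asymp\log(3K_0)$ and $\kappa^2=2mp$, the proof is complete. ∎

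### A.5 Proof of Theorem 3.3

**Step 1: a common submodel.** Call a pair $(M,\sigma^2)$ *feasible* if $\|M\|_\infty\le1/10$ and $1/10\le\sigma^2\le1/8$. For such a pair, let $M_{ij}+\varepsilon_{ij}$ take the values $\pm1/2$ with probabilities
$$2(\sigma^2+M_{ij}^2)\pm M_{ij},$$
and the value zero otherwise. This defines a law $P_{M,\sigma^2}$ in Model A, and hence in Model B. All three probabilities are at least $1/10$.

Replacing $(M_{ij},\sigma^2)$ by $(M_{ij}+z,\sigma^2-z^2)$ changes the displayed probabilities by $z(4M_{ij}\pm1)$, which is linear in $z$. Suppose that all entries of a matrix $Z$ have the same magnitude $z$ and that both pairs below are feasible. Then
$$\frac{dP_{M+Z,\sigma^2-z^2}}{dP_{M,\sigma^2}}=\prod_{i,j}(1+Z_{ij}\chi_{ij}).\tag{23}$$
The variables $\chi_{ij}$ do not depend on $Z$. Under $P_{M,\sigma^2}$ they are independent and centered. They are bounded by $14$ and vanish when $B_{ij}=0$, so $\mathbb E\chi_{ij}^2\le C_4p$ for an absolute constant $C_4$.

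In Model C, put $m=\lfloor n/2\rfloor$ and $p=\theta$. Let $P_{M,\sigma^2}$ be the network law with
$$H=\tfrac\theta2\{\mathbf 1\mathbf 1^T+\operatorname{dil}(M)\},$$
padding the dilation with zeros if $n$ is odd. Here $\sigma^2$ plays no role. Formula (23) holds again, since an edge of probability $h$ has $\mathbb E\chi_{ij}^2=\theta^2/\{4h(1-h)\}\le C_4p$.

In this embedding $\operatorname{rank}(H)\le1+2\operatorname{rank}(M)$, and squared distances are multiplied by $\theta^2/2$. The bound for Model C therefore follows from the bounds for $M$ below, applied with ranks $\lfloor(K_0-1)/2\rfloor$ and $\lfloor(K-1)/2\rfloor$.

From now on, let $\mathcal C$ be a confidence set for $M$ with the two properties in Definition 1 for a number $d$.

**Step 2: the term $K_0$.** By the Varshamov–Gilbert bound, there are at least $2^{mK_0/8}$ sign matrices of size $m\times K_0$ that differ pairwise in at least $mK_0/8$ entries. Repeat their columns cyclically to obtain $m$ columns, and multiply by $\delta$, where $\delta^2=c\min\{K_0/(mp),1\}$. The resulting matrices have rank at most $K_0$ and pairwise squared distances at least $\delta^2m^2/4$.

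Use the variance $1/8-\delta^2$. By (23), each law has Kullback–Leibler divergence at most $C_4p\delta^2m^2$ from $P_{0,1/8}$. If $d<\delta^2m^2/4$, then $\mathcal C$ identifies the true matrix with probability at least $1-2\alpha>1/2$. For small $c$ and large $m$, this contradicts Fano's inequality. Hence
$$d\ge c\min(K_0m/p,m^2).\tag{24}$$

This proves the bound involving $\rho$ whenever $\rho\lesssim K_0$. In Steps 3–5 we may therefore assume that $\rho\ge2K_0$ and that $K/K_0$ exceeds a large absolute constant.

**Step 3: matching moments from the second onward.** Let $J=\lfloor c_2K\rfloor$. Choose the absolute constant $c_2<1$ so that an $m\times J$ sign matrix has smallest singular value at least $\sqrt m/2$ with probability tending to one. Put
$$\epsilon=\frac1{30},\qquad L=\lceil\log_2K_0\rceil+2,\qquad w=\frac{\epsilon K_0}J,\qquad a=\frac{\sqrt{w/2}}{L^2}.$$
Our assumptions imply $Ja\asymp\rho$.

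For a polynomial $P$ in the span of $x^2,\dots,x^L$, two applications of Markov's polynomial inequality give
$$|P(a)|\le\frac{a^2}2\sup_{[0,1]}|P''|\le2a^2L^4\sup_{[0,1]}|P|=w\sup_{[0,1]}|P|.$$
By the Hahn–Banach and Riesz theorems, there is a signed measure $\nu=\nu_+-\nu_-$ on $[0,1]$, of total variation at most $w$, such that $\int x^q\,d\nu=a^q$ for $2\le q\le L$.

Let $\mu_0$ be $\nu_+/2$, and let $\mu_1$ be $\nu_-/2$ plus an atom of mass $1/2$ at $a$. Complete each to a probability measure by an atom at zero. The differences $m_q=\int x^q\,d(\mu_1-\mu_0)$ satisfy
$$m_q=0\quad(2\le q\le L),\qquad|m_q|\le w\quad(q>L).\tag{25}$$

For $0\le l\le J$, define a prior $\Pi_l$ by
$$M=\delta\sum_{s=1}^J\sqrt{x_s}\,g_sh_s^T,\qquad\sigma^2=\frac18-\delta^2\sum_{s=1}^Jx_s,\qquad\delta^2=c_3\min\Big\{\frac1{mp},\frac1{\rho\log m}\Big\}.$$
Here $g_s,h_s$ are uniform on $\{-1,1\}^m$, and $x_s$ has law $\mu_1$ for $s\le l$ and law $\mu_0$ for $s>l$. All these variables are independent. Let $Q_l$ be the marginal law of the data, with one fixed law assigned to all infeasible pairs.

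We check that infeasibility is rare. We have $\mathbb E\sum_sx_s\le J(a+w)\le C\rho$. Since $x_s\in[0,1]$,
$$\mathbb P\Big(\sum_sx_s>t\Big)\le\exp\Big(2\,\mathbb E\sum_sx_s-t\Big).$$
Also $\log J\le C\rho$, because $\rho\ge c\sqrt K$. Thus $\sum_sx_s\le C\rho$ except with probability $\epsilon/(2J)$.

Given such values of the $x_s$, Hoeffding's inequality bounds $\mathbb P(|M_{ij}|>1/20)$ by $2m^{-4}$ if $c_3$ is small. Hence, for large $m$, with probability at least $1-\epsilon/J$,
$$\|M\|_\infty\le1/20,\qquad\delta^2\sum_sx_s\le1/80.\tag{26}$$
The same statement holds with any one component deleted from both sums. We also choose $c_3$ small enough that $\delta\le1/20$ and $C_4p\delta^2\le1/(4m)$.

**Step 4: replacing one component at a time.** To compare $Q_{l-1}$ and $Q_l$, condition on all components except the $l$th, and suppose they satisfy (26). Let $P$ be the law they define. Adding the $l$th component keeps the pair feasible. By (23), the difference of the two conditional densities with respect to $P$ is
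$$\sum_{I}\delta^{|I|}\Big(\int x^{|I|/2}\,d(\mu_1-\mu_0)\Big)\Big(\mathbb E\prod_{(i,j)\in I}g(i)h(j)\Big)\prod_{(i,j)\in I}\chi_{ij},\tag{27}$$
where $I$ ranges over the nonempty subsets of $\{1,\dots,m\}^2$ and $g,h$ are independent sign vectors.

View $I$ as a bipartite graph. The expectation in (27) is one if all its degrees are even, and zero otherwise. A nonempty graph with even degrees has $2q$ edges for some $q\ge2$. In particular, the unmatched first moment does not appear.

Let $b_q$ be the number of these graphs with $2q$ edges. For $y=1/(2m)$,
$$\sum_qb_qy^{2q}\le\mathbb E\prod_{i,j}\{1+yg(i)h(j)\}\le\mathbb E\exp\Big\{y\sum_ig(i)\sum_jh(j)\Big\}\le(1-y^2m^2)^{-1/2}\le2.$$
The third inequality follows by comparing the even moments of the two sums with Gaussian moments. Thus $b_q\le2(2m)^{2q}$.

The products of the $\chi_{ij}$ over distinct sets $I$ are orthogonal. By (25), the squared $L^2(P)$ norm of (27) is at most
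$$w^2\sum_{q>L}2(2mC_4p\delta^2)^{2q}\le w^24^{-L}.$$
Allowing for the failure of (26), we get $\mathrm{TV}(Q_{l-1},Q_l)\le w2^{-L}+\epsilon/J$. Summing over $l$ gives
$$\mathrm{TV}(Q_0,Q_J)\le\epsilon K_02^{-L}+\epsilon\le2\epsilon.\tag{28}$$

**Step 5: separation.** Under $\Pi_0$, the expected number of nonzero $x_s$ is at most $\epsilon K_0$. Hence $\operatorname{rank}(M)\le K_0$ with probability at least $1-\epsilon$.

Under $\Pi_J$, the rank is always at most $K$. With probability at least $1-2\epsilon$, at least $J/4$ of the $x_s$ equal $a$, and both matrices $(g_1,\dots,g_J)$ and $(h_1,\dots,h_J)$ have smallest singular value at least $\sqrt m/2$. On this event, at least $J/4$ singular values of $M$ are at least $\delta\sqrt a\,m/4$. Since $K_0\le J/8$, the squared distance from $M$ to the matrices of rank at most $K_0$ is at least
$$d_*=Ja\delta^2m^2/128\asymp\min\{m\rho/p,\ m^2/\log m\}.$$

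Suppose that $d<d_*$. Let $\mathcal E$ be the event that $\mathcal C$ contains a matrix of rank at most $K_0$ and has squared diameter at most $d$. Definition 1 and (26) give
$$Q_0(\mathcal E)\ge1-2\alpha-2\epsilon,\qquad Q_J(\mathcal E)\le\alpha+3\epsilon.$$
Together with (28), this implies $1-3\alpha\le7/30$, contrary to $\alpha<1/4$. Hence $d\ge d_*$. With (24), this proves the bound involving $\rho$ in all three models.

**Step 6: unequal variances.** We use a mixing argument of the kind found in [3, 11]. In Model B, let $M_{ij}+\varepsilon_{ij}$ equal $\pm1/2$ with probabilities $1/2\pm M_{ij}$. In Model C, keep the laws of Step 1. In both cases the law of each observation is affine in $M_{ij}$.

Fill the first $K$ rows of $M$ with independent signs divided by $10$, and set the other rows to zero. The marginal law of the data is then exactly the law at $M=0$. Under this law, with probability at least $1-2\alpha$, the set $\mathcal C$ contains zero and has squared diameter at most $d$. If $d<mK/100$, this event excludes the random $M$ from $\mathcal C$. By honesty its probability is then at most $\alpha$, a contradiction. Thus $d\ge mK/100$. Averaging this bound with the previous one completes the proof. ∎

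When $K=m$, the last argument also applies in Model A, with the laws of Step 1 and the variances $1/8$ and $1/8-1/100$. By (23), the two marginal laws again coincide. This gives the bound $\mathcal D_A(K_0,m)\ge m^2/100$ stated in Section 3.4.
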